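\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Harmonic metrics by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang \cite{WZ2023} proved that a vector bundle with an arbitrary
connection over a compact Riemannian manifold carries a harmonic metric exactly
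when it is semi-simple, extending the theorem of Corlette and Donaldson on flat
bundles. We give a short proof of their theorem. The metric is found by
minimizing the energy once, among the metrics lying between two multiples of a
background metric. No curvature enters the argument, and only standard linear
analysis is quoted.
\end{abstract}
\maketitle

\section{Introduction}
Canonical metrics on vector bundles are often minimizers of an energy, and the
role of a stability condition is to keep metrics of bounded energy from
degenerating. Existence is nevertheless usually proved through a heat flow or a
family of perturbed equations. The purpose of this paper is to show that, for
harmonic metrics and arbitrary connections, minimizing the energy is the shorter
route.

Let $(M,g)$ be a compact Riemannian manifold. As usual, $M$ has no boundary and
is connected (otherwise one treats each component separately). Let $E$ be a real
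or complex vector bundle over $M$ with a connection $\nabla$. The pair
$(E,\nabla)$ is \emph{simple} if its only $\nabla$-invariant sub-bundles are $0$
and $E$, and \emph{semi-simple} if it is a direct sum of simple invariant
sub-bundles. A metric $H$ on $E$ determines a splitting
$\nabla=\nabla_H+\psi_H$ into a connection preserving $H$ and a $1$-form with
values in the $H$-self-adjoint endomorphisms. The energy of $H$ is
\begin{equation}
\cE(H)=\frac12\int_M|\psi_H|_H^2,
\end{equation}
and $H$ is \emph{harmonic} if it solves the Euler--Lagrange equation
\begin{equation}
\nabla_H^\ast\psi_H=0.
\end{equation}

We give a new proof of the following result (see Theorem \ref{equivalence}).

\begin{theorem}[Wu--Zhang {\cite[Theorem 1.1]{WZ2023}}]\label{main}
Let $\nabla$ be any connection on a real or complex vector bundle $E$ over a
compact Riemannian manifold. Then $(E,\nabla)$ has a smooth harmonic metric if
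and only if it is semi-simple.
\end{theorem}

For flat connections the theorem is due to Donaldson \cite{Do1987} and Corlette
\cite{Co1988}. In that case metrics are equivariant maps to a symmetric space,
and the theory of such maps gives other proofs; see Labourie \cite{La1991} and,
for energy minimization, Korevaar--Schoen \cite{KS1997}. Pan, Shen and Zhang
\cite{PSZ2023} treated non-Hermitian Yang--Mills connections over K\"ahler
manifolds, confirming a conjecture of Kaledin and Verbitsky \cite{KV1998}. The
only earlier proof for arbitrary connections that we know is that of
\cite{WZ2023}, which solves $\nabla_H^\ast\psi_H=\epsilon\log(K^{-1}H)$ by the
continuity method. It needs the invertibility of the linearized operator, a
gradient estimate from a Bochner formula, and an analysis of the rescaled
logarithms as $\epsilon\to0$ that follows \cite[Lemmas 5.5 and 5.6]{Si1988}.

These three steps are absent here. We fix a metric $K$ and one large number $R$,
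and minimize $\cE$ among the $W^{1,2}$ metrics with $K\leq H\leq RK$. The proof
then rests on two facts.
\begin{enumerate}
\item On a simple bundle, a metric of bounded energy is uniformly comparable to
a constant multiple $cK$ outside a set of small measure (Lemma \ref{pinching}).
No equation for the metric is needed.
\item The distance from the minimizer to $cK$ satisfies a mean value inequality
(Lemma \ref{meanvalue}).
\end{enumerate}
Together they show that a multiple of the minimizer stays away from the
constraints, and hence is a weak solution. Unlike the continuity method, this
approach must then prove regularity. The same mean value inequality gives
continuity, after which linear theory applies (Lemma \ref{regularity}).

Several ingredients have earlier sources. The distance
$\tr(K^{-1}H)+\tr(H^{-1}K)$ and its differential inequality come from Donaldson
\cite{Do1985}. Minimizing under a convex constraint and removing it by inward
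variations is a method of Hildebrandt, Kaul and Widman \cite{HKW1977} for
harmonic maps. Deducing the continuity of a solution of a system from scalar
subsolutions is an idea of Caffarelli \cite{Ca1982}. Extracting a projection
from degenerating metrics goes back to Uhlenbeck--Yau \cite{UY1986} and Simpson
\cite{Si1988}, and the observation that a first order equation makes this
projection smooth is taken from \cite{WZ2023}. The necessity of semi-simpleness
is the usual argument \cite{Co1988,WZ2023}. What is new, as far as we know, is
the proof of (1) by averaging over the resolvents of $K^{-1}H$, a matrix version
of the coarea argument, and the resulting proof of Theorem \ref{main}.

\section{Harmonic metrics on vector bundles}
\subsection{Preliminaries}
Put $r=\rank E$ and write $1$ for the identity of $E$. Rescaling $g$, we assume
that $M$ has volume one. The connections induced by $\nabla$ and the Levi-Civita
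connection are also denoted by $\nabla$. For a real bundle, read ``symmetric''
for ``Hermitian''. If $H$ is a metric and $s$ is an endomorphism, $Hs$ denotes
the form $H(s\,\cdot,\cdot)$. For $\End(E)$-valued $1$-forms $\alpha,\beta$ and a
local orthonormal frame $\{e_i\}$ of $TM$, set
\[
\langle\alpha,\beta\rangle=\Real\sum_i\tr\bigl(\alpha(e_i)\beta(e_i)\bigr),
\qquad
\Div\alpha=\sum_i(\nabla_{e_i}\alpha)(e_i).
\]
Neither expression involves a metric on $E$, and
$\int_M\langle\alpha,\nabla s\rangle=-\int_M\Real\tr(s\Div\alpha)$.

Let $\cA$ be the algebra of bounded $W^{1,2}$ sections of $\End(E)$. The Leibniz
rule holds in $\cA$, and if $s\in\cA$ has a bounded inverse then
$s^{-1}\in\cA$. A \emph{weak metric} is a form $H=Kh$, where $K$ is a smooth
metric and $h\in\cA$ is $K$-self-adjoint and positive, with bounded inverse.
Pointwise statements about such objects hold almost everywhere.

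For a weak metric $H$, define the $\End(E)$-valued $1$-form $\theta_H$ by
$\nabla H=H\theta_H$. Then
\begin{equation}\label{leibniz}
\nabla(Hs)=H(\theta_Hs+\nabla s),\qquad s\in\cA.
\end{equation}
Covariant derivatives of Hermitian or skew-Hermitian forms are of the same kind.
So if $s$ is $H$-self-adjoint or $H$-skew-adjoint, then so is
$\theta_Hs+\nabla s$. In particular $\theta_H$ is $H$-self-adjoint. For smooth
$H$ we have $\theta_H=-2\psi_H$, and
$\nabla_H^\ast\psi_H=\frac12\Div\theta_H$ because
$[\psi_H(e_i),\psi_H(e_i)]=0$. Accordingly, we put
\[
\cE(H)=\frac18\int_M|\theta_H|_H^2=\frac18\int_M\langle\theta_H,\theta_H\rangle
\]
for every weak metric, and call $H$ \emph{weakly harmonic} if
\begin{equation}\label{weak}
\int_M\langle\theta_H,\nabla s\rangle=0\qquad\text{for all }s\in\cA.
\end{equation}
A smooth metric is harmonic if and only if it is weakly harmonic. Multiplying
$H$ by a positive constant changes neither $\theta_H$ nor $\cE(H)$.

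It suffices to check \eqref{weak} for $H$-self-adjoint $s$. Indeed, the product
of a self-adjoint and a skew-adjoint endomorphism has trace with real part zero.
For skew-adjoint $s$, both $\langle\theta_H,\theta_Hs+\nabla s\rangle$ and
$\langle\theta_H,\theta_Hs\rangle$ therefore vanish.

For two weak metrics $K$ and $H=Kh$, formula \eqref{leibniz} gives
\begin{equation}\label{change}
\nabla h=h\theta_H-\theta_Kh=(\theta_H-\theta_K)^{\ast K}h,
\end{equation}
where the second equality holds because $h\theta_H$ is $K$-self-adjoint. Since
$h^{1/2}:(E,H)\to(E,K)$ is an isometry, we also have
\begin{equation}\label{B}
|\theta_H|_H=|B_h|_K,\qquad
B_h:=h^{1/2}\theta_Hh^{-1/2}=h^{-1/2}(\nabla h+\theta_Kh)h^{-1/2}.
\end{equation}
If $s\in\cA$ is $H$-self-adjoint and $t$ is small, \eqref{change} shows that
$\theta_{H(1+ts)}$ is conjugate to $\theta_H+t(\nabla s)(1+ts)^{-1}$. Hence
\begin{equation}\label{variation}
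\cE\bigl(H(1+ts)\bigr)=\cE(H)+\frac t4\int_M\langle\theta_H,\nabla s\rangle+O(t^2).
\end{equation}

Besides the Sobolev and Rellich theorems, we use the following linear facts.
\begin{itemize}
\item[(H)] The heat semigroup $P_t=e^{t\Delta}$ on functions has a smooth,
positive, symmetric kernel $k_t(x,y)$ for $t>0$. For each $x$, the measures
$k_t(x,y)\,dy$ have mass one and converge weakly to the point mass at $x$ as
$t\to0$. See \cite{Ch1984}.
\item[(E)] Let $L=\Div\nabla$ act on sections of $\End(E)$. This operator has
smooth coefficients and the principal part of $\Delta$. For a large constant
$\Lambda$, the map $\Lambda-L:W^{1,m}\to W^{-1,m}$ is an isomorphism for all
$1<m<\infty$. Moreover $Lu\in L^m$ implies $u\in W^{2,m}$, and
$Lu\in C^{k,\alpha}$ implies $u\in C^{k+2,\alpha}$ for $0<\alpha<1$. This is
G\aa rding's inequality together with the Calder\'on--Zygmund and Schauder
theories; see \cite[Chapters 5 and 13]{Ta2011}.
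\end{itemize}

\subsection{Energy minimizing metrics}
For a smooth metric $K$ and a number $R>1$, let $\cH_R$ be the set of weak
metrics $H$ with $K\leq H\leq RK$.

\begin{lemma}\label{minimizer}
The energy attains its minimum on $\cH_R$.
\end{lemma}
\begin{proof}
Let $Kh_j$ be a minimizing sequence. As $1\leq h_j\leq R$, \eqref{B} bounds
$h_j$ in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and almost
everywhere to some $h$ with $Kh\in\cH_R$. Then $h_j^{-1/2}\to h^{-1/2}$
boundedly almost everywhere, so $B_{h_j}\to B_h$ weakly in $L^2$. Therefore
$\cE(Kh)\leq\liminf\cE(Kh_j)$.
\end{proof}

The next inequality will give both the regularity and the uniform bound.

\begin{lemma}\label{meanvalue}
Let $K$ be a smooth metric and $H=Kh$ a weak metric such that
\begin{equation}\label{onesided}
\int_M\bigl\langle\theta_H,\nabla\bigl(\phi(h-h^{-1})\bigr)\bigr\rangle\leq0
\qquad\text{for all smooth functions }\phi\geq0.
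\end{equation}
Put $\sigma=\tr h+\tr h^{-1}$ and $\kappa=\max_M|\Div\theta_K|_K$. Then
$\sigma\leq e^{\kappa t}P_t\sigma$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $\beta=\theta_H-\theta_K$. By \eqref{change},
\begin{equation}\label{monotone}
d\tr h=\tr(\beta h),\qquad
\langle\beta,\nabla h\rangle=\langle\beta,\beta^{\ast K}h\rangle
=|h^{1/2}\beta|_K^2\geq0.
\end{equation}
Thus $(d\phi,d\tr h)\leq\langle\beta,\nabla(\phi h)\rangle$. Exchanging $H$ and
$K$ gives $(d\phi,d\tr h^{-1})\leq-\langle\beta,\nabla(\phi h^{-1})\rangle$. We
add these and use \eqref{onesided} and $|h-h^{-1}|_K\leq\sigma$:
\[
\int_M(d\phi,d\sigma)
\leq-\int_M\bigl\langle\theta_K,\nabla\bigl(\phi(h-h^{-1})\bigr)\bigr\rangle
=\int_M\phi\Real\tr\bigl((h-h^{-1})\Div\theta_K\bigr)
\leq\kappa\int_M\phi\sigma.
\]
So $\int_M\sigma(\Delta\phi+\kappa\phi)\geq0$. With $P_t\phi$ in place of $\phi$,
this says that $e^{\kappa t}\int_M\sigma P_t\phi$ is nondecreasing in $t$. Hence
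$\int_M\phi\sigma\leq e^{\kappa t}\int_M\phi P_t\sigma$ for all smooth
$\phi\geq0$.
\end{proof}

\begin{lemma}\label{regularity}
A weakly harmonic metric $H$ is smooth.
\end{lemma}
\begin{proof}
\emph{Continuity.} Fix $x\in M$ and trivialize $E$ near $x$. The matrix of $H$ on
a small ball about $x$, extended by a constant, is a measurable map from $M$ to
a compact set $X$ of positive definite matrices. Let $\mu_t$ be the image of
$k_t(x,y)\,dy$ under this map. Along some sequence $t_j\to0$, these measures
converge weakly to a probability measure $\mu$ on $X$. Choose $A\in\supp\mu$ and
a smooth metric $K$ whose matrix near $x$ is the constant $A$. Lemma
\ref{meanvalue} applies to $K$ by \eqref{weak}, and near $x$ we have
$\sigma=\Phi(H)$, where
\[
\Phi(Y)=\tr(A^{-1}Y)+\tr(Y^{-1}A)\geq2r,
\]
with equality only for $Y=A$. Put $\ell=\lim_{\rho\to0}\esssup_{d(x,y)<\rho}\sigma(y)$.
Since $P_t\sigma$ is continuous, Lemma \ref{meanvalue} and (H) give
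\[
\ell\leq\lim_{j\to\infty}e^{\kappa t_j}P_{t_j}\sigma(x)=\int_X\Phi\,d\mu.
\]
On the other hand, for $\eta>0$ the $\mu_t$-measure of the open set
$\{\Phi>\ell+\eta\}$ tends to zero with $t$, so $\Phi\leq\ell$ on $\supp\mu$.
It follows that $\Phi=\ell$ on $\supp\mu$, and thus $\ell=\Phi(A)=2r$. As $X$ is
compact, this means that $H$ has the essential limit $A$ at $x$. So $H$ has an
essential limit at every point. These limits form a continuous metric, which
agrees with $H$ at its Lebesgue points.

\emph{Smoothness.} Fix $m>2\dim M$ and fix the Sobolev norms in (E). Since $H$
is continuous, we can now choose a smooth metric $K$ such that $h=K^{-1}H$ is as
uniformly close to $1$ as we wish. The linear operator
$L_hu=\Div(h^{-1}\nabla u)$ is then close in norm to $L$, which does not depend
on $K$. So we may assume that $\Lambda-L_h$ is an isomorphism both
$W^{1,2}\to W^{-1,2}$ and $W^{1,m}\to W^{-1,m}$. By \eqref{change}, the equation
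$\Div\theta_H=0$ reads
\[
(\Lambda-L_h)h=\Lambda h+\Div(h^{-1}\theta_Kh).
\]
The right side lies in $W^{-1,m}$, so $h\in W^{1,m}$ by uniqueness in $W^{1,2}$.
Next, \eqref{weak} with $s=uh$ and $u$ smooth gives
$\Div(h\theta_H)=\sum_i(\nabla_{e_i}h)\theta_H(e_i)$. Taking the divergence of
\eqref{change}, we find
\[
Lh=\sum_i(\nabla_{e_i}h)h^{-1}\bigl(\nabla_{e_i}h+\theta_K(e_i)h\bigr)
-\Div(\theta_Kh)\in L^{m/2}.
\]
Hence $h\in W^{2,m/2}\subset C^{1,\alpha}$ for some $\alpha\in(0,1)$. If
$h\in C^{k,\alpha}$ with $k\geq1$, this equation gives $Lh\in C^{k-1,\alpha}$ and
so $h\in C^{k+1,\alpha}$. Thus $h$ is smooth.
\end{proof}

From now on the smooth metric $K$ is fixed. Simpleness enters only through the
following lemma.

\begin{lemma}\label{pinching}
Let $(E,\nabla)$ be simple and $0<\epsilon<1$. There is a number $T$ with the
following property. For every weak metric $H$ with $\cE(H)\leq\cE(K)$, there is a
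constant $c>0$ such that $cK\leq H\leq TcK$ outside a set of measure at most
$\epsilon$.
\end{lemma}
\begin{proof}
For $K$-self-adjoint $p\in\cA$ with $0\leq p\leq1$, put
\[
J(p)=\int_M\Bigl(|\nabla p-p\theta_K(1-p)|_K^2+\tr\bigl(p(1-p)\bigr)\Bigr).
\]
We claim that there is $\delta>0$ such that
\begin{equation}\label{gap}
J(p)\geq\delta\qquad\text{whenever}\qquad
\frac\epsilon4\leq\int_M\tr p\leq r-\frac\epsilon4.
\end{equation}
Otherwise there is a sequence of such $p_j$ with $J(p_j)\to0$. It is bounded in
$W^{1,2}$, so a subsequence converges in $L^2$, and the limit $p$ satisfies
\[
\nabla p=p\theta_K(1-p),\qquad p^2=p,\qquad 0<\int_M\tr p<r.
\]
The first equation shows that $p$ is Lipschitz and then, inductively, smooth.
The image of $p$ is therefore a sub-bundle other than $0$ and $E$. It is
invariant because $(1-p)\nabla(pu)=(\nabla p)pu=0$ for every section $u$. This
contradicts simpleness and proves \eqref{gap}.

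Now write $H=Kh$ and consider, for $t\in\mathbb{R}$,
\[
p_t=(1+e^{-t}h)^{-1},\qquad q_t=\frac{dp_t}{dt}=e^{-t}hp_t^2=p_t(1-p_t).
\]
As $p_t$ increases from $0$ to $1$, we have $\int_{\mathbb{R}}\tr q_t\,dt=r$
pointwise on $M$. By \eqref{change} and \eqref{B},
\[
\nabla p_t=-e^{-t}p_t(h\theta_H-\theta_Kh)p_t
=p_t\theta_K(1-p_t)-q_t^{1/2}B_hq_t^{1/2}.
\]
Since $0\leq q_t\leq1$, the squared norm of the last term is at most
$|B_h|_K^2\tr q_t$. Therefore
\begin{equation}\label{average}
\int_{\mathbb{R}}J(p_t)\,dt\leq r\int_M\bigl(|B_h|_K^2+1\bigr)
\leq r\bigl(8\cE(K)+1\bigr).
\end{equation}
Choose $a<b$ with $\int_M\tr p_a=\int_M\tr(1-p_b)=\epsilon/4$. Then \eqref{gap}
applies to $p_t$ for $a\leq t\leq b$, and \eqref{average} gives
\[
e^{b-a}\leq T:=\exp\bigl(r(8\cE(K)+1)/\delta\bigr).
\]
Where $h$ has an eigenvalue below $e^a$, we have $\tr p_a>1/2$. Where it has an
eigenvalue above $e^b$, we have $\tr(1-p_b)>1/2$. Each of these two sets has
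measure at most $\epsilon/2$, so we may take $c=e^a$.
\end{proof}

\begin{proposition}\label{existence}
If $(E,\nabla)$ is simple, it has a smooth harmonic metric.
\end{proposition}
\begin{proof}
Let $\kappa=\max_M|\Div\theta_K|_K$ and $C=e^\kappa\max k_1\geq1$. Take $T$ from
Lemma \ref{pinching} with $\epsilon=1/(2C)$, and set
\[
N=2Cr(T+1),\qquad R=4N^2.
\]
Let $H$ minimize $\cE$ on $\cH_R$, as in Lemma \ref{minimizer}. Since
$K\in\cH_R$, Lemma \ref{pinching} provides $c$ with $cK\leq H\leq TcK$ outside a
set of measure at most $\epsilon$. Here $c\leq R$ because $H\leq RK$. If $c<1$ we
may replace it by $1$, because $H\geq K$. So we assume $1\leq c\leq R$.

Write $H=cKf$. The constraint $H\in\cH_R$ says that the eigenvalues of $f$ lie in
the interval $[1/c,R/c]$, which contains $1$. For smooth $\phi\geq0$, the
variation $H\bigl(1-t\phi(f-f^{-1})\bigr)$ replaces each eigenvalue $\lambda$ by
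\[
\lambda-t\phi(\lambda+1)(\lambda-1).
\]
For small $t\geq0$ this lies between $\lambda$ and $1$, so the variation stays in
$\cH_R$. By minimality and \eqref{variation}, condition \eqref{onesided} holds
with $cK$ and $f$ in place of $K$ and $h$. The constant $\kappa$ is the same for
$cK$ as for $K$. Lemma \ref{meanvalue} with $t=1$ now gives, for the bounded
function $\sigma=\tr f+\tr f^{-1}$,
\[
\|\sigma\|_{L^\infty}\leq C\int_M\sigma
\leq Cr(T+1)+C\epsilon\|\sigma\|_{L^\infty}
=\frac N2+\frac12\|\sigma\|_{L^\infty}.
\]
Hence $\sigma\leq N$, and so $N^{-1}\leq f\leq N$.

The metric $H'=2Nc^{-1}H$ has the same energy as $H$ and satisfies
$2K\leq H'\leq\frac12RK$. It is thus a minimizer on $\cH_R$, and
$H'(1+ts)\in\cH_R$ for every $H'$-self-adjoint $s\in\cA$ and all small $t$ of
either sign. By \eqref{variation}, $H'$ is weakly harmonic, and by Lemma
\ref{regularity} it is smooth.
\end{proof}

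\subsection{Consequences}
An orthogonal direct sum of harmonic metrics is harmonic, so Proposition
\ref{existence} extends to semi-simple bundles.

Conversely, let $H$ be harmonic, let $F$ be an invariant sub-bundle, and let $p$
be the $H$-orthogonal projection onto $F$. Invariance means $(\nabla p)p=0$, so
differentiating $p^2=p$ gives $\nabla p=p\nabla p$. By \eqref{leibniz},
$\theta_Hp+\nabla p$ is $H$-self-adjoint, that is,
\[
\theta_Hp+\nabla p=p\theta_H+(\nabla p)^{\ast H}.
\]
Multiplying on the left by $p$ gives $\nabla p=p\theta_H(1-p)$. Then \eqref{weak}
with $s=p$ yields
\[
0=\int_M\langle\theta_H,p\theta_H(1-p)\rangle=\int_M|\nabla p|_H^2.
\]
So $\nabla p=0$ and $F^\perp$ is invariant as well. Both $\nabla$ and $H$ split
along $E=F\oplus F^\perp$, hence $H$ restricts to a harmonic metric on each
summand. By induction on the rank, $(E,\nabla)$ is semi-simple. This completes
the proof of Theorem \ref{main}, which we restate.

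\begin{theorem}\label{equivalence}
$(E,\nabla)$ has a harmonic metric if and only if it is semi-simple.
\end{theorem}

The known uniqueness statement \cite[Section 2.3]{WZ2023} follows from the same
formulas.

\begin{corollary}
On a simple bundle, the harmonic metric is unique up to a constant factor.
\end{corollary}
\begin{proof}
If $K$ and $H=Kh$ are harmonic, then
$\int_M\langle\theta_H-\theta_K,\nabla h\rangle=0$. By \eqref{monotone} we get
$\theta_H=\theta_K$, and by \eqref{change} we get $\nabla h=0$. The eigenvalues of
$h$ are then constant and its eigenspaces are invariant sub-bundles, so $h$ is a
constant scalar.
\end{proof}

\end{document}
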